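\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\NP}{\textsf{NP}}

\title{Recognizing Weighted Disk Contact Stars:\\ A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex-weighted star is a weighted disk contact graph if pairwise disjoint
disks, one per leaf, can be placed in contact with a central disk, with all
radii given by the weights. Klemz, N\"ollenburg and Prutkin showed that
recognizing these stars is strongly \NP-hard when the order of the leaves is
free. We give a short, elementary proof of their theorem. It uses two kinds of
leaves and encodes a number problem in the cyclic order of the larger ones.
The weights are polynomially bounded integers, and for any fixed
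$\varepsilon>0$ the leaf weights can be kept within a factor $4+\varepsilon$
of each other.
\end{abstract}

\section{Introduction}

Let $G$ be a graph in which every vertex $v$ carries a weight $w(v)>0$. A
\emph{weighted disk contact (WDC) representation} of $G$ assigns to each
vertex $v$ a closed disk of radius $w(v)$ in the plane, so that the disks have
disjoint interiors and two of them touch exactly when their vertices are
adjacent. If such a representation exists, $G$ is a \emph{WDC graph}. By
scaling, it makes no difference to ask only for radii proportional to the
weights.

With free radii, every planar graph can be represented by touching
disks~\cite{Koebe}. Prescribing the radii makes recognition \NP-hard, already
for equal weights~\cite{BK}. Klemz, N\"ollenburg and
Prutkin~\cite[Theorem~3]{KNP} (see also~\cite{KNPj}) proved strong
\NP-hardness for weighted stars without a prescribed embedding. This is the
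theorem that we reprove; their results on unit disks and on embedded stars are
independent of it. Their reduction from 3-Partition surrounds the central disk
with equal outer disks and puts three input disks and two separators into each
gap between them. Most of the work lies in controlling the nonlinear width of
a triple, its interaction with the separators and outer disks, the curvature
of a gap, and the play of the outer disks. Alt et al.~\cite{Alt} studied the
related problem of standing disks on a line so as to minimize their span. They
solved it by sorting when the radii differ by a factor less than~$4$, and
proved hardness for a factor of~$36$, using six kinds of disks and tables of
excluded placements.

In this paper the large disks themselves carry the input. Their radii are so
close that all cyclic orders need almost the same room. Each gap takes exactly
one small disk, and a single identity shows that this disk fits only if the
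number it encodes is at most the sum of the numbers encoded by its two
neighbors. No separators are needed, and one estimate at the end deals with
curvature, rounding and the requirement that leaves do not touch. The only
result we import is the strong \NP-completeness of a standard number
problem~\cite{GJ}.

Several ingredients come from earlier work. Placing small disks in the gaps
between large ones, and adding dummy gaps to flatten the central disk, are
ideas of Klemz et al.~\cite{KNP}. Measuring a disk by the square root of its
radius, so that the required distances become products, is taken from Alt et
al.~\cite{Alt}, who also determine the largest disk that fits into a gap. The
cosine-law criterion in Section~\ref{sec:radii} is classical. It appears in
Falconi's work on disks of radii $1,\dots,n$ around a circle~\cite{F1,F2},
where one also finds a comparison with the product model and orders in which
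large and small disks alternate~\cite{F2}.

\section{Hardness for stars}

Our starting point is \emph{Numerical Matching with Target Sums}. An instance
consists of three multisets $A,B,C$ of $n\ge1$ positive integers each. The
question is whether their elements can be indexed so that $a_i+b_i=c_i$ for
$i=1,\dots,n$. This problem is strongly
\NP-complete~\cite[Problem~SP17]{GJ}. We may assume $\sum A+\sum B=\sum C$,
since otherwise the answer is no. Replacing each $a\in A$ by $4a+1$, each
$b\in B$ by $4b-1$ and each $c\in C$ by $4c$ preserves this equation and the
answer. So we also assume that the elements of $A$, $B$ and $C$ are congruent
to $1$, $3$ and $0$ modulo~$4$, respectively.

Fix an integer $k\ge10$; for hardness alone, $k=10$ will do. Set
\[
  Q=\sum_{a\in A}a^2+\sum_{b\in B}b^2,\qquad M=kQ,\qquad m=64M^2 .
\]
Then $Q\ge(5^2+3^2)n=34n$ and $m\ge3n$, and no element of $A$, $B$ or $C$
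exceeds~$Q$.

We restate the instance as a question about cyclic orders
(Section~\ref{sec:order}), then as one about points on a circle
(Section~\ref{sec:spacing}), and finally as one about disks
(Section~\ref{sec:radii}).

\subsection{Ordering numbers in a cycle}\label{sec:order}

Let $X$ be the multiset formed by $A$, $B$ and $m-2n$ zeros, and let $Y$ be
the multiset formed by $A$, $B$, $C$ and $m-3n$ zeros. Both have $m$ elements,
and
\begin{equation}\label{eq:sum}
  \textstyle\sum Y=2\sum X .
\end{equation}
We call a cyclic order $x_1,\dots,x_m$ of $X$ \emph{good} if the $m$ sums
$x_i+x_{i+1}$, with indices modulo~$m$, form the multiset~$Y$.

\begin{lemma}\label{lem:order}
$(A,B,C)$ is a yes-instance if and only if $X$ has a good order.
\end{lemma}

\begin{proof}
If $a_i+b_i=c_i$ for all $i$, then the sequence
$0,a_1,b_1,\;0,a_2,b_2,\;\dots,\;0,a_n,b_n$, followed by $m-3n$ zeros, is a
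good order.

Conversely, take a good order and classify its $m$ consecutive pairs by the
origin of their two entries. Pairs of type $00$ have sum zero. Pairs of types
$0A$, $0B$, $AB$, $AA$ and $BB$ have positive sums congruent to $1$, $3$, $0$,
$2$ and $2$ modulo~$4$, respectively. Comparing with $Y$, we see that $AA$ and
$BB$ do not occur, and that the sums of types $0A$, $0B$ and $AB$ form the
multisets $A$, $B$ and $C$, respectively. Every entry lies in two pairs, so
the pairs together contain two copies of the multiset~$A$. The pairs of type
$0A$ contain one copy, and hence the pairs of type $AB$ contain the other. The
same holds for~$B$. Thus the pairs of type $AB$ match $A$ with $B$, and their
sums form~$C$.
\end{proof}

\subsection{Spacing points on a circle}\label{sec:spacing}

Our star $S$ has $2m$ leaves, and each leaf $v$ has a \emph{size} $s(v)$. For
every $x\in X$ there is a \emph{large} leaf of size $M+x$, and for every
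$y\in Y$ there is a \emph{small} leaf of size $(2M+y)/4$. As $Q\le M/10$, the
large sizes lie in $[M,1.1M]$ and the small sizes in $[M/2,M]$.

A \emph{spacing of length $\ell$} places the leaves as points on a circle of
circumference $\ell$ so that both arcs between any two leaves $u\ne v$ have
length at least $s(u)s(v)$. A \emph{gap} is the arc from a large leaf to the
next large leaf. The critical length is
\[
  L=\sum_{x\in X}(M+x)^2=mM^2+2M{\textstyle\sum X}+Q .
\]
Given a cyclic order $x_1,\dots,x_m$ of $X$, write $s_i=M+x_i$ and
$h_i=(s_i+s_{i+1})/2$. Then
\begin{equation}\label{eq:means}
  s_is_{i+1}\le h_i^2\le\tfrac12(s_i^2+s_{i+1}^2).
\end{equation}
If a small leaf of size $t=(2M+y)/4$ lies in the $i$th gap, the distances that
it must keep from the two ends add up to
\begin{equation}\label{eq:key}
  s_it+ts_{i+1}=h_i\Bigl(M+\frac y2\Bigr)
  =h_i^2+\frac{h_i}{2}\,(y-x_i-x_{i+1}).
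\end{equation}
This identity drives both directions of the reduction.

\begin{lemma}\label{lem:yes}
If $X$ has a good order, then there is a spacing of length $L$.
\end{lemma}

\begin{proof}
Arrange the large leaves in the good order, and distribute the small leaves so
that the $i$th gap receives one with $y=x_i+x_{i+1}$. Call the arc between two
consecutive leaves a \emph{step}, and let its length be the product of their
sizes. By~\eqref{eq:key}, the $i$th gap has length $h_i^2$.
By~\eqref{eq:means}, the circumference is at most $\sum_i s_i^2=L$.

We check all arcs between two leaves. A single step has the required length,
and this length is at least $M^2/2$. An arc of two steps is either a gap,
which is long enough by~\eqref{eq:means}, or it joins two small leaves, which
require at most $M^2$. An arc of three or more steps has length at least
$1.5M^2$, while no pair requires more than $1.21M^2$. So we have a spacing,
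and it remains one when scaled up to length~$L$.
\end{proof}

\begin{lemma}\label{lem:no}
If there is a spacing of length at most $L+Q$, then $X$ has a good order.
\end{lemma}

\begin{proof}
Order $X$ as the large leaves appear on the circle, and let $g_i$ be the
length of the $i$th gap. We have $g_i\ge s_is_{i+1}$ and
\[
  \sum_i s_is_{i+1}=mM^2+2M{\textstyle\sum X}+\sum_i x_ix_{i+1}\ge L-Q .
\]
The nonnegative numbers $g_i-s_is_{i+1}$ therefore sum to at most $2Q\le M/5$.
With~\eqref{eq:means}, this gives
\begin{equation}\label{eq:gap}
  g_i\le h_i^2+M/5\qquad\text{for all } i.
\end{equation}
In particular, $g_i\le1.21M^2+M/5<1.25M^2$. Two small leaves in one gap would
cut it into three arcs of total length at least $M^2/2+M^2/4+M^2/2=1.25M^2$,
which is too much. As there are $m$ gaps and $m$ small leaves, each gap
contains exactly one of them.

Let $y_i\in Y$ belong to the small leaf in the $i$th gap. From~\eqref{eq:key},
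\eqref{eq:gap} and $h_i\ge M$ we get $y_i-x_i-x_{i+1}\le2/5$, and hence
$y_i\le x_i+x_{i+1}$ by integrality. By~\eqref{eq:sum}, both sides have the
same sum over~$i$. So equality holds for every $i$, and the order is good.
\end{proof}

\subsection{Choosing the radii}\label{sec:radii}

The interval between $L$ and $L+Q$ leaves room for all errors made in passing
from points to disks. Choose an integer $K$ with
\[
  L+2\le\pi K\le L+Q .
\]
Since $Q\ge34$, the admissible real values of $K$ form an interval of length
more than $10$, so $O(\log L)$ digits of $\pi$ suffice to find such an
integer. Note that $L\ge mM^2=64M^4$, and thus $K>20M^4>2s(v)^2$ for every
leaf~$v$. We give the center of $S$ the weight $R$ and each leaf $v$ the
weight $w(v)$, where
\begin{equation}\label{eq:weights}
  R=KL,\qquad w(v)=\left\lceil\frac{R\,s(v)^2}{K-s(v)^2}\right\rceil .
\end{equation}

\begin{lemma}\label{lem:disks}
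If $S$ has a WDC representation, then there is a spacing of length at most
$L+Q$. If there is a spacing of length $L$, then $S$ has a WDC representation.
\end{lemma}

\begin{proof}
Place the central disk at the origin, and let $\Gamma$ be the circle of
\emph{diameter} $K$ around the origin. A leaf disk that touches the central
disk from outside is determined by the direction of its center, which we
record as a point on~$\Gamma$. Consider two leaves $u\ne v$ with radii
$r=w(u)$ and $r'=w(v)$ whose directions form the angle $\theta\in[0,\pi]$.
Their points on $\Gamma$ span a chord of length $\lambda=K\sin(\theta/2)$, and
the shorter arc between them has length $K\theta/2$. By the law of cosines,
the squared distance between the two centers is
\[
  (r-r')^2+4(R+r)(R+r')\sin^2(\theta/2).
\]
The disks are disjoint if and only if this exceeds $(r+r')^2$, that is, if and
only if
\[
  \lambda>\sqrt{f(r)f(r')},\qquad\text{where } f(z)=\frac{Kz}{R+z}.
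\]
The function $f$ maps the unrounded fraction in~\eqref{eq:weights} to
$s(v)^2$, and $0<f'(z)\le K/R=1/L$ for $z\ge0$. Hence
$s(v)^2\le f(w(v))\le s(v)^2+1/L\le s(v)^2(1+1/L)$ for every leaf~$v$. Writing
$p=s(u)s(v)$, we conclude that
\begin{equation}\label{eq:chord}
  \lambda>p\,(1+1/L)\quad\Longrightarrow\quad
  \text{the two disks are disjoint}\quad\Longrightarrow\quad\lambda>p .
\end{equation}

In a WDC representation, the leaf disks are pairwise disjoint. An arc is at
least as long as its chord, so by~\eqref{eq:chord} their points on $\Gamma$
form a spacing of length $\pi K\le L+Q$.

For the second claim, scale a spacing of length $L$ onto $\Gamma$ and attach
the leaf disks to the central disk in the resulting directions. Since
$\pi K\ge L+2$, the shorter arc between $u$ and $v$ has length at least
$d=p(1+2/L)$. Thus $d/K\le\theta/2\le\pi/2$, and
\[
  \lambda\ge K\sin\frac dK\ge d-\frac{d^3}{6K^2}
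  >d-\frac{16p^3}{L^2}\ge d-\frac pL=p\,(1+1/L).
\]
The strict inequality uses $d\le2p$ and $6K^2>6L^2/\pi^2>L^2/2$. The next one
uses $p\le2M^2$, which gives $16p^2\le64M^4\le L$. By~\eqref{eq:chord}, the
leaf disks are pairwise disjoint, so we have a WDC representation.
\end{proof}

Combining the four lemmas yields the theorem of Klemz et al., together with a
bound on the spread of the leaf weights.

\begin{theorem}
Deciding whether a vertex-weighted star without a prescribed embedding is a
WDC graph is strongly \NP-hard. For every fixed $\varepsilon>0$, this holds
even if all weights are integers and the largest leaf weight is at most
$4+\varepsilon$ times the smallest.
\end{theorem}

\begin{proof}
If $(A,B,C)$ is a yes-instance, then Lemmas~\ref{lem:order}, \ref{lem:yes}
and~\ref{lem:disks} give, in turn, a good order, a spacing of length $L$ and a
WDC representation of~$S$. If $S$ has a WDC representation, then
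Lemmas~\ref{lem:disks}, \ref{lem:no} and~\ref{lem:order} give, in turn, a
spacing of length at most $L+Q$, a good order and a solution of $(A,B,C)$.

The star has $128M^2$ leaves, and its weights are positive integers not
exceeding $R=O(M^8)$. For fixed $k$, the number $M$ is bounded by a polynomial
in $n$ and the largest input number. So from an instance given in unary we can
compute $S$, with its weights in unary, in polynomial time. This proves strong
\NP-hardness.

Finally, $s(v)^2/K\le1/M$ and $Ls(v)^2\ge M$, so~\eqref{eq:weights} gives
$w(v)=Ls(v)^2(1+O(1/M))$ with an absolute implied constant. All sizes lie
between $M/2$ and $(1+1/k)M$, and $M\ge k$. The ratio of any two leaf weights
is therefore at most $4+O(1/k)$, which is below $4+\varepsilon$ for a
sufficiently large constant~$k$.
\end{proof}

\end{document}
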